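\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\renewcommand{\labelenumi}{\textup{\arabic{enumi})}}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sys}{\mathrm{S}}
\newcommand{\res}{\mathrm{F}}
\newcommand{\gs}{\mathrm{gs}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sA}{\mathscr{A}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
{\large\bf Relaxation and photon bound for massless spin-boson models\\
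without a cluster expansion}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{10pt}
{\small\noindent{\bf Abstract:}
A finite-level atom that is weakly coupled to a massless Bose field forgets its
initial state. If the coupling is regular enough in the infrared, the number of
emitted photons moreover has an exponential moment that is bounded in time.
De Roeck and Kupiainen proved these two theorems by mapping the dynamics to a
polymer gas and applying a cluster expansion. We give a short, self-contained
proof of both, under the same hypotheses. The evolved observable is viewed as a
power series in a classical external field. In a weighted $L^1$-norm on such
series, the memory of the photon field is bounded by a telescoping sum.
Relaxation then follows from one linear inequality, and the photon bound follows
from the same inequality applied to a logarithm.\par}

\section{Model and result}

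\subsection{Introduction}

We consider an atom with finitely many levels, coupled linearly to a field of
massless scalar bosons, which we call photons. The coupling is small but fixed.
Two questions arise about the state $\Psi_t=\e^{-\ii tH}\Psi_0$ at large times.

\subsubsection{Approach to a stationary state}

The first is whether $\langle\Psi_t,O\Psi_t\rangle$ has a limit independent of
$\Psi_0$ when the observable $O$ is localized near the atom. On times of order
$\lambda^{-2}$, with $\lambda$ the coupling constant, the atom follows a Markov
evolution \cite{Davies} that drives it to its lowest level. To reach longer times
one has to control the memory of the field, which decays only like a power.
De Roeck and Kupiainen did this with a polymer expansion \cite{DK0,DK}. Their
result covers couplings for which $H$ has no ground state.

\subsubsection{Photon number and scattering}

The second question is whether soft photons accumulate, which conservation of
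energy alone does not prevent. The photon bound of \cite{DK} excludes this for
sufficiently regular couplings, and it is an input to the proofs of asymptotic
completeness in \cite{DGK,FS}. The variants of the bound in \cite{DK2,FS} are
obtained by adapting the expansion of \cite{DK}. We know of no earlier proof of
either result, in this generality, that avoids this expansion. The purpose of
this paper is to give one.

\subsection{Setup}

Let $\sH_\sys$ be a finite-dimensional Hilbert space and $H_\sys,D$ Hermitian
operators on it. Let $\sH_\res$ be the bosonic Fock space over
$\mathfrak h=L^2(\R^d)$, with vacuum $\Omega$, number operator $N$ and Hamiltonian
$H_\res=\int\dd q\,|q|\,a_q^*a_q$. Scalar products are antilinear in the first
argument. For $\psi\in\mathfrak h$ we write $\Phi(\psi)=a^*(\psi)+a(\psi)$ and
$W(\psi)=\e^{\ii\Phi(\psi)}$. On $\sH=\sH_\sys\otimes\sH_\res$ we set
\begin{equation}\label{eq:H}
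H=H_\sys+H_\res+\lambda D\otimes\Phi(\phi),\qquad \lambda\in\R,\qquad
\int\dd q\,\bigl(1+|q|^{-1}\bigr)|\phi(q)|^2<\infty .
\end{equation}
This operator is self-adjoint on the domain of $H_\res$ (Kato--Rellich). After
moving a constant from $D$ to $\phi$, we may suppose that $\|D\|\le1/2$. The next
two assumptions are those of \cite{DK}, and they hold throughout.

\begin{assumption}[Decay of correlations]\label{ass:A}
There is an $\alpha>0$ for which
$h(t):=\langle\phi,\e^{-\ii t|q|}\phi\rangle$ satisfies
$\int_0^\infty\dd t\,(1+t)^\alpha|h(t)|<\infty$.
\end{assumption}

The function $\hat h(\varepsilon)=\int_\R\dd t\,\e^{\ii t\varepsilon}h(t)$ is then
continuous, nonnegative, and zero for $\varepsilon\le0$. Denote the spectral
projections of $H_\sys$ by $P_e$ and its lowest eigenvalue by $e_0$. Define the
rates $j(e,e')=\Tr[P_eDP_{e'}D]\,\hat h(e-e')$.

\begin{assumption}[Fermi Golden Rule]\label{ass:B}
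The eigenvalues of $H_\sys$ are simple, and $e_0$ can be reached from every other
eigenvalue by finitely many jumps $e\to e'$ with $j(e,e')>0$.
\end{assumption}

Let $\psi_{e_0}$ be a normalized ground state of $H_\sys$, and put
$\Psi^0_\gs=\psi_{e_0}\otimes\Omega$ and $P^\perp=1-P_{e_0}$.

\subsection{Initial states and observables}

For $\psi_\ltimes,\psi_\rtimes\in\mathfrak h$, a unit vector
$\psi_\sys\in\sH_\sys$ and an operator $O_\sys$ on $\sH_\sys$, consider
\begin{equation}\label{eq:states}
\Psi_0=\psi_\sys\otimes\chi,\qquad \chi=W(\psi_\ltimes)\Omega,\qquad
O=O_\sys\otimes W(\psi_\rtimes).
\end{equation}
We use the following regularity conditions, with $\alpha$ as in
Assumption~\ref{ass:A}:
\begin{align}
\int_0^\infty\dd t\,(1+t)^\alpha|h_\ltimes(t)|&<\infty, &
h_\ltimes(t)&:=\langle\phi,\e^{-\ii t|q|}\psi_\ltimes\rangle,\label{eq:C1}\\
\int_0^\infty\dd t\,(1+t)^\alpha|h_\rtimes(t)|&<\infty, &
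h_\rtimes(t)&:=\langle\phi,\e^{\ii t|q|}\psi_\rtimes\rangle,\label{eq:C2}\\
\sup_{t\ge0}\,(1+t)^\alpha|h_{\bowtie}(t)|&<\infty, &
h_{\bowtie}(t)&:=\langle\psi_\ltimes,\e^{\ii t|q|}\psi_\rtimes\rangle.\label{eq:C3}
\end{align}
Let $\mathfrak W_\alpha$ be the $C^*$-algebra generated by the observables
\eqref{eq:states} that satisfy \eqref{eq:C2}. By the Weyl relations, it is their
closed linear span.

\subsection{Results}

Constants $C$ depend only on $H_\sys,D,\phi,\alpha$. Constants $\breve C$ may also
depend on the data in \eqref{eq:states}. Neither depends on $\lambda$, on $\kappa$
or on any time. We abbreviate $\langle O\rangle_t=\langle\Psi_t,O\Psi_t\rangle$.

\begin{theorem}\label{thm:steady}
There is a $\lambda_0>0$ such that the following holds for
$0<|\lambda|\le\lambda_0$.
\begin{enumerate}
\item There is a state $\langle\cdot\rangle_\infty$ on $\mathfrak W_\alpha$ with
$\lim_{t\to\infty}\langle O\rangle_t=\langle O\rangle_\infty$ for every unit vector
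$\Psi_0\in\sH$ and every $O\in\mathfrak W_\alpha$.
\item If $O$ is as in \eqref{eq:states} and \eqref{eq:C2} holds, then
$|\langle O\rangle_\infty-\langle\Psi^0_\gs,O\Psi^0_\gs\rangle|\le\breve C|\lambda|$.
\item If $\Psi_0,O$ are as in \eqref{eq:states} and \eqref{eq:C1}--\eqref{eq:C3}
hold, then
$|\langle O\rangle_t-\langle O\rangle_\infty|\le\breve C(1+\lambda^2t)^{-\alpha}$
for $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:photon}
There are $\lambda_0,\kappa_0'>0$ with the following property. If
$0<|\lambda|\le\lambda_0$, if $\kappa\in\mathbb C$ with $|\kappa|\le\kappa_0'$, and
if $\Psi_0$ is as in \eqref{eq:states} and satisfies \eqref{eq:C1}, then
\[
|\langle\e^{\kappa N}\rangle_t|\le
\breve C\exp\bigl((\lambda^2t)^{1-\min(\alpha,1)}\bigr),\qquad t\ge0 .
\]
For $\alpha\ge1$ the bound does not depend on time.
\end{theorem}

\subsection{Discussion of the results}

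These statements contain Theorems 1.1 and 1.3 of \cite{DK}. There is a small gain
in Statement 2), where the error in \cite{DK} is
$\mathcal O(|\lambda|^{\min(2\alpha,1)})$, but our contribution is the proof.

In \cite{DK}, operator-valued cumulants are bounded by sums over trees. They are
fused into scalar polymers, to which the Koteck\'y--Preiss theory is applied, with
separate estimates for bulk and boundary polymers. That proof also uses spectral
perturbation theory, a rate in the weak coupling limit, and the removal of an
infrared cutoff. We use none of these tools. We need the Dyson series, Wick's
theorem, and the weak coupling limit without a rate, which is proved in
Appendix~\ref{app}.

Several ideas are borrowed. From \cite{DK0,DK} we keep the time steps of order
$\lambda^{-2}$, with the semigroup of Davies \cite{Davies} as leading term. The
argument that the ``pressure'' vanishes, by energy conservation, Jensen's
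inequality and analyticity in $\kappa$, is from \cite{DK}. In it we replace the
cutoff by a familiar estimate on soft photons, cf.\ \cite{Gerard,FS}. Describing a
Gaussian reservoir by a hierarchy of auxiliary operators, or by functional
derivatives, is common in physics \cite{TK,DS}. Majorant series were used in place
of graph estimates by Brydges and Kennedy \cite{BK}. The exponential ansatz in
Section~\ref{sec:photon} is in the spirit of the Kirkwood--Thomas method for
quantum spin systems \cite{KT,DattaKennedy}.

\subsection{Plan of the proof}

Here is an informal outline. A coherent state acts on the atom as a classical field
$g(s)$. Fix a time step $\tau$, a large multiple of $\lambda^{-2}$, and let
$F_n(g)$ be the observable at time $n\tau$, averaged over the photons in the presence
of $g$. It is an operator on $\sH_\sys$. The photons emitted during the first step
change the field at later times by some $\xi$. This gives an exact recursion
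\[
F_{n+1}(g)=\cE_1\bigl[F_n(S(g+\xi))\bigr],
\]
where $S$ is the time shift by $\tau$ and $\cE_1$ is a linear map that eliminates
$\xi$. Within one step the atom nearly relaxes, and little of what it emits returns
later. Therefore $\cE_1$ is close to the map that puts $\xi=0$ and takes the
expectation $R$ in $\psi_{e_0}$.

This suggests studying the corrections $Y_{n+1}=F_{n+1}-RF_n\circ S$. By unitarity,
$\cE_1$ fixes scalars that do not depend on $\xi$. So a correction $Y$ made $k$ steps
earlier influences the present one only through $RY(S^k(g+\xi))-RY(S^kg)$. The main
observation is Lemma~\ref{lem:telescope}: the norms of these differences are bounded
by a telescoping sum, even after multiplication by $k^\alpha$. It follows that
$\sum_nn^\alpha\|Y_n\|<\infty$, which gives Theorem~\ref{thm:steady}. For the
observable $\e^{\kappa N}$, the map $\cE_1$ no longer fixes scalars, but scalar
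factors still pass through it. The same reasoning then applies to $\log F_n$.

Section~\ref{sec:rep} introduces the recursion and the norms.
Section~\ref{sec:dyn} derives the properties of $\cE_1$ from the Hamiltonian, and
Section~\ref{sec:main} proves the theorems.

\section{Power series representation}\label{sec:rep}

Let $\Psi_0$ be as in \eqref{eq:states}, assume \eqref{eq:C1} and \eqref{eq:C2}, and
let $0<|\lambda|\le1$. We treat two observables $O=O_\sys\otimes O_\res$ together:
\begin{itemize}
\item[] \emph{Case I.} $O_\res=W(\psi_\rtimes)$. Here we put $\kappa=0$.
\item[] \emph{Case II.} $O_\res=\e^{\kappa N}$ with $|\kappa|\le1$. Here we put
$O_\sys=1$ and $\psi_\rtimes=0$.
\end{itemize}
Operators on $\sH_\sys$ are called matrices and carry the operator norm. Scalars are
identified with multiples of the unit matrix. For a matrix $J$ we set
$RJ=\langle\psi_{e_0},J\psi_{e_0}\rangle$, so that $R^2=R$ and $\|R\|=1$.

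\subsection{Norms}

Fix $\tau>0$, write $\N=\{0,1,\dots\}$, and let
\[
X=\bigl([0,\infty)\times\{1,2\}\bigr)\cup\bigl(\tau\N\times\{3\}\bigr),\qquad
X_t=[0,t)\times\{1,2\}.
\]
A point $x=(s_x,\sigma_x)$ has a \emph{time} $s_x$ and a \emph{type} $\sigma_x$.
Types $1,2$ carry Lebesgue measure. Type $3$ carries counting measure and serves only
to represent the Weyl observable. For a function $g$ on $X$ we put
$(Sg)(s,\sigma)=g(s+\tau,\sigma)$.

A \emph{series} is a formal power series
\[
G(g)=\sum_{r\ge0}\int_{X^r}\dd x_1\cdots\dd x_r\;
G^{(r)}(x_1,\dots,x_r)\,g(x_1)\cdots g(x_r)
\]
with symmetric measurable kernels, whose values are matrices or linear maps on
matrices. A \emph{weight} is a locally integrable function $w\ge0$ on $X$. We define
\[
\|G\|_w=\sum_{r\ge0}\int_{X^r}\dd x_1\cdots\dd x_r\;
\|G^{(r)}(x_1,\dots,x_r)\|\,w(x_1)\cdots w(x_r).
\]
Then $\|GG'\|_w\le\|G\|_w\|G'\|_w$, and $\|G(g)\|\le\|G\|_w$ if $|g|\le w$. The
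matrix-valued series of finite norm, modulo those of norm zero, form a unital Banach
algebra $\sA_w$. For series $\Theta(g,\xi)$ in two functions we define
$\|\Theta\|_{w,u}$ and $\sA_{w,u}$ in the same way, with the weight $w$ for $g$ and
$u$ for $\xi$. A change of variables and the binomial formula give
\begin{equation}\label{eq:norms}
\begin{gathered}
\|G\circ S\|_w=\|G\|_{Sw},\qquad \|G(g+\xi)\|_{w,u}=\|G\|_{w+u},\\
\|G(g+\xi)-G(g)\|_{w,u}=\|G\|_{w+u}-\|G\|_w .
\end{gathered}
\end{equation}
The last expression is a power series in $(w,u)$ with nonnegative coefficients, and
each of its terms contains $u$. Hence it increases with $w$ and $u$, and
\begin{equation}\label{eq:convex}
a\bigl(\|G\|_{w+u}-\|G\|_w\bigr)\le\|G\|_{w+au}-\|G\|_w\qquad\text{for }a\ge1 .
\end{equation}

\subsection{The recursion}

Let $U_sJ=\e^{\ii sH_\sys}J\e^{-\ii sH_\sys}$, $D(s)=U_sD$ and
$\phi_s=\e^{\ii s|q|}\phi$. With $\{\cdot,\cdot\}$ the anticommutator, put
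\begin{align*}
\cD_{(s,1)}&=\ii[D(s),\cdot\,], & \Phi_{(s,1)}&=\tfrac{\lambda}{2}\{\Phi(\phi_s),\cdot\,\},\\
\cD_{(s,2)}&=\{D(s),\cdot\,\}, & \Phi_{(s,2)}&=\tfrac{\ii\lambda}{2}[\Phi(\phi_s),\cdot\,].
\end{align*}
Then $\|\cD_x\|\le1$, and we have the usual Keldysh decomposition
\begin{equation}\label{eq:keldysh}
\ii\lambda[D(s)\otimes\Phi(\phi_s),\cdot\,]
=\cD_{(s,1)}\otimes\Phi_{(s,1)}+\cD_{(s,2)}\otimes\Phi_{(s,2)} .
\end{equation}
For $x$ of type $1$ or $2$, and $s_x<s_y$, define a mean and a covariance by
\[
g_\ltimes(x)=\frac{\langle\chi,\Phi_x(\e^{\kappa N})\chi\rangle}{\langle\chi,\e^{\kappa N}\chi\rangle},
\qquad
c(x,y)=\begin{cases}
\langle\Omega,\Phi_x\Phi_y(\e^{\kappa N})\Omega\rangle,&\sigma_y=1,2,\\[2pt]
\langle\Omega,\Phi_x\bigl(\Phi(\e^{\ii s_y|q|}\psi_\rtimes)\bigr)\Omega\rangle,&\sigma_y=3 .
\end{cases}
\]
For all other arguments we put $g_\ltimes=0$ and $c=0$. These functions are computed
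from the relations
\begin{equation}\label{eq:ccr}
a(f)\chi=\ii\langle f,\psi_\ltimes\rangle\chi,\qquad
a(f)\e^{\kappa N}=\e^{\kappa}\e^{\kappa N}a(f),\qquad
[a(f),W(\psi)]=\ii\langle f,\psi\rangle W(\psi)
\end{equation}
and their adjoints. One finds that $c(x,y)$ depends on the times only through
$s_y-s_x$, and that
\begin{equation}\label{eq:cbounds}
|g_\ltimes(x)|\le4|\lambda h_\ltimes(s_x)|,\qquad
|c(x,y)|\le\begin{cases}2\lambda^2|h(s_y-s_x)|,&\sigma_y=1,2,\\
|\lambda h_\rtimes(s_y-s_x)|,&\sigma_y=3.\end{cases}
\end{equation}
Since $\Phi_{(s,2)}(1)=0$, we also have
\begin{equation}\label{eq:type2}
g_\ltimes(y)=0\quad\text{and}\quad c(\cdot,y)=0
\qquad\text{if }\kappa=0\text{ and }\sigma_y=2 .
\end{equation}

Let $\partial_x$ be the derivative with respect to $g$ in the direction $c(x,\cdot)$,
so that $\partial_xg(y)=c(x,y)$. For a set $B=\{x_1,\dots,x_r\}\subset X_t$, listed by
increasing time, put
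\[
\cD_B=\cD_{x_1}\cdots\cD_{x_r},\qquad
\partial_B=\partial_{x_1}\cdots\partial_{x_r},\qquad
\Pi_B=(g(x_1)+\partial_{x_1})\cdots(g(x_r)+\partial_{x_r}).
\]
Thus $\Pi_B1$ is the sum over the partitions of $B$ into singletons and pairs, with a
factor $g(x)$ for each singleton and $c(x,y)$ for each pair with $s_x<s_y$. We write
$\int_t\dd B=\sum_{r\ge0}\frac1{r!}\int_{X_t^r}\dd x_1\cdots\dd x_r$. For $t=n\tau$ we
define
\begin{align}
F_n(g)&=\int_t\dd B\;(\cD_BU_tO_\sys)\;\Pi_B\,\e^{\ii g(t,3)},\label{eq:F}\\
(\cE_n\Theta)(g)&=\int_t\dd A\;Q_t(A;g)\,(\partial^\xi_A\Theta)(g,0),\qquad
Q_t(A;g)=\int_t\dd B\;(\Pi_B1)\,\cD_{A\cup B}U_t .\label{eq:E}
\end{align}
Here $\partial_A^\xi$ is $\partial_A$ acting on the variable $\xi$. Note that
$F_0=O_\sys\e^{\ii g(0,3)}$, and that $F_n$ does not depend on the initial state.
Finally, let
\[
b_n(y)=\int_{X_{n\tau}}\dd x\,|c(x,y)|,\qquad C_0=8\int_0^\infty\dd s\,|h(s)| .
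\]

\begin{lemma}\label{lem:rep}
The series $F_n$ have finite norm for every weight, and for $k,n\in\N$ the following
holds.
\begin{enumerate}
\item $\langle O\rangle_{n\tau}=\zeta(n\tau)\,\langle\psi_\sys,F_n(g_\ltimes)\psi_\sys\rangle$, where
\[
\zeta(t)=\exp\bigl(-\tfrac12\|\psi_\rtimes\|^2+2\ii\,\mathrm{Im}\,h_{\bowtie}(t)
+(\e^\kappa-1)\|\psi_\ltimes\|^2\bigr).
\]
\item $F_{k+n}=\cE_k\bigl[F_n(S^k(g+\xi))\bigr]$.
\item For every weight $w$,
$\;\|\cE_k\Theta\|_w\le\exp\bigl(C_0\lambda^2k\tau+\int_{X_{k\tau}}w\bigr)\|\Theta\|_{w,b_k}$.
\item $\cE_k[\varphi\Theta]=\varphi\,\cE_k\Theta$ for scalar series $\varphi=\varphi(g)$.
If $\kappa=0$ and $w$ vanishes on points of type $2$, then $\cE_k1=1$ in $\sA_w$.
\end{enumerate}
\end{lemma}

We prove this in Section~\ref{sec:dyson}.

\subsection{Choice of weights and bound on one step}

Choose an integer $m\ge1$ with $\int_m^\infty\dd s\,s^\alpha|h_\ltimes(s)|\le1$. After
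$m$ steps, the field of the initial state will count as small. With a constant $K\ge1$
to be fixed below and $\rho(x)=(s_x/\tau)^\alpha$, we define
\begin{equation}\label{eq:weights}
u=Kb_1+1_{[s_x\ge m\tau]}\,|g_\ltimes|,\qquad
w=\sum_{k\ge1}S^k(\rho u),\qquad v=\sum_{k=1}^mS^ku .
\end{equation}
Since $S^k\rho\ge k^\alpha$, these functions satisfy
\begin{equation}\label{eq:room}
S^kw+k^\alpha S^ku\le S^{k-1}w\quad(k\ge1),\qquad
S^{k+m}w+(k+1)^\alpha S^kv\le S^kw\quad(k\ge0).
\end{equation}
In particular $v\le w$ and $S(w+u)\le w$. By \eqref{eq:norms}, the substitution
$G\mapsto G(S(g+\xi))$ is therefore a contractive homomorphism $\sA_w\to\sA_{w,u}$.
We write $R_0\Theta=R\Theta(\cdot,0)$, and we fix the numbers
\[
L=3\cdot2^\alpha,\qquad\eta=\frac1{40L^2}.
\]

\begin{lemma}\label{lem:step}
There are $\ell,K\ge1$ and $\lambda_0,\kappa_0\in(0,1]$, independent of the data in
\eqref{eq:states}, with the following property. If
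\begin{equation}\label{eq:range}
0<|\lambda|\le\lambda_0,\qquad|\kappa|\le\kappa_0,\qquad\ell\le\lambda^2\tau\le2\ell,
\end{equation}
then $u,v,w$ are weights, $\|F_0\|_w\le\breve C$, and for all $\Theta\in\sA_{w,u}$ and
$G\in\sA_v$,
\begin{align}
\|\cE_1\Theta-R_0\Theta\|_w&\le\eta\,\|\Theta\|_{w,u},\label{eq:step}\\
\bigl\|\cE_m[G(S^m(g+\xi))](g_\ltimes)\bigr\|&\le\breve C\,\|G\|_v .\label{eq:initial}
\end{align}
\end{lemma}

We prove this in Section~\ref{sec:step}.

\subsection{Bounds on the memory}

In this subsection we assume \eqref{eq:range}. The next lemma takes the place of the
cluster expansion.

\begin{lemma}\label{lem:telescope}
For $G\in\sA_w$,
\begin{align}
\sum_{k\ge1}k^\alpha\,\|G(S^k(g+\xi))-G(S^kg)\|_{w,u}&\le\|G\|_w,\label{eq:tel1}\\
\sum_{k\ge0}(k+1)^\alpha\,\|G\circ S^k-G(0)\|_v&\le m\,\|G\|_w .\label{eq:tel2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:norms}, \eqref{eq:convex} and \eqref{eq:room}, the $k$-th term of
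\eqref{eq:tel1} equals
\[
k^\alpha\bigl(\|G\|_{S^kw+S^ku}-\|G\|_{S^kw}\bigr)\le\|G\|_{S^{k-1}w}-\|G\|_{S^kw}.
\]
In the same way, the $k$-th term of \eqref{eq:tel2} equals
\begin{align*}
(k+1)^\alpha\bigl(\|G\|_{S^kv}-\|G\|_0\bigr)
&\le(k+1)^\alpha\bigl(\|G\|_{S^{k+m}w+S^kv}-\|G\|_{S^{k+m}w}\bigr)\\
&\le\|G\|_{S^kw}-\|G\|_{S^{k+m}w}.
\end{align*}
Now sum over $k$ and use $S^kw\le w$.
\end{proof}

For a sequence $Y=(Y_n)_{n\ge0}$ in $\sA_w$, put
$|Y|_n=\sum_{j=0}^n(j+1)^\alpha\|Y_j\|_w$. Define $\Sigma_nY\in\sA_w$ and
$\Theta_nY\in\sA_{w,u}$ by
\begin{gather}
\Sigma_0Y=Y_0,\qquad\Sigma_{n+1}Y=Y_{n+1}+(R\Sigma_nY)\circ S,\label{eq:Sigma}\\
\Theta_nY=(\Sigma_nY)(S(g+\xi))-(R\Sigma_nY)(Sg).\label{eq:Theta}
\end{gather}
Both depend only on $Y_0,\dots,Y_n$, and $R_0\Theta_nY=0$. The solution of
\eqref{eq:Sigma} is $\Sigma_nY=Y_n+\sum_{k=1}^nRY_{n-k}\circ S^k$, which we also write as
\begin{equation}\label{eq:split}
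\Sigma_nY=Y_n+\sum_{k=1}^nR\bigl(Y_{n-k}\circ S^k-Y_{n-k}(0)\bigr)+\sum_{j<n}RY_j(0).
\end{equation}

\begin{lemma}\label{lem:memory}
For every $n$,
\begin{equation}\label{eq:memory}
\sum_{j=0}^n(j+2)^\alpha\,\|\Theta_jY\|_{w,u}\le L\,|Y|_n .
\end{equation}
If $Y_0=0$ and $\dot Y_j:=Y_{j+1}-Y_j$, then $\Theta_{j+1}Y-\Theta_jY=\Theta_j\dot Y$.
\end{lemma}

\begin{proof}
We have $\Theta_jY=\sum_{k=0}^jT_kY_{j-k}$, where
\[
T_kG=RG(S^{k+1}(g+\xi))-RG(S^{k+1}g)+\delta_{k,0}\,(1-R)G(S(g+\xi)).
\]
This convolution form gives the second claim. By \eqref{eq:tel1} and $\|1-R\|\le2$, we
have $\sum_{k\ge0}(k+1)^\alpha\|T_kG\|_{w,u}\le3\|G\|_w$. Since
$j+2\le2(k+1)(j-k+1)$, the bound \eqref{eq:memory} follows.
\end{proof}

\section{From Hamiltonian dynamics to power series}\label{sec:dyn}

\subsection{Dyson series: Proof of Lemma~\ref{lem:rep}}\label{sec:dyson}

In this subsection $w$ is an arbitrary weight.

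\smallskip\noindent\emph{Statement 1).}
Let $H_0=H_\sys+H_\res$. The standard $N^{1/2}$-bound on field operators gives
$\|\e^{aN}\Phi(\phi_{s_1})\cdots\Phi(\phi_{s_r})\chi\|\le\breve C_a^{\,r+1}\sqrt{r!}$
for every $a\ge0$. So the Dyson series for $\e^{\ii tH_0}\Psi_t$, and its derivative in
$t$, converge absolutely in each norm $\|\e^{aN}\cdot\|$. Insert this series on both
sides of $O$, collect the terms into nested commutators, and use \eqref{eq:keldysh}. With
$O_\res(t)=\e^{\ii tH_\res}O_\res\e^{-\ii tH_\res}$, the result is
\[
\langle O\rangle_t=\int_t\dd B\;\langle\psi_\sys,(\cD_BU_tO_\sys)\psi_\sys\rangle\;
\bigl\langle\chi,\Phi_{x_1}\cdots\Phi_{x_r}(O_\res(t))\chi\bigr\rangle .
\]
We evaluate the last factor by Wick's theorem, moving annihilation operators to the right
and creation operators to the left with \eqref{eq:ccr}. It equals
$\langle\chi,O_\res(t)\chi\rangle=\zeta(t)$ times a sum over the partitions of $B$ into
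singletons and pairs. A pair contributes $c(x,y)$, and a singleton contributes
$g_\ltimes(x)+\ii c(x,(t,3))$. Because $g_\ltimes(t,3)=0$, this sum is the value of
$\Pi_B\e^{\ii g(t,3)}$ at $g=g_\ltimes$.

\smallskip\noindent\emph{Statement 3).}
A set of $2p+q$ points can be partitioned into $p$ pairs and $q$ singletons in
$(2p+q)!/(2^pp!\,q!)$ ways. By \eqref{eq:cbounds},
$\iint_{X_t^2}|c|\le C_0\lambda^2t$. Hence, for every $A$,
\begin{equation}\label{eq:Qbound}
\|Q_t(A;\cdot)\|_w\le\sum_{p,q\ge0}\frac{(C_0\lambda^2t)^p}{p!}\,
\frac{\bigl(\int_{X_t}w\bigr)^q}{q!}
=\exp\Bigl(C_0\lambda^2t+\int_{X_t}w\Bigr).
\end{equation}
Let $t=k\tau$. If $|A|=r$, then $(\partial_A^\xi\Theta)(g,0)$ is $r!$ times the part of
$\Theta$ of degree $r$ in $\xi$, with its $r$ factors $\xi$ replaced by $c(x,\cdot)$,
$x\in A$. The factor $r!$ cancels the $1/r!$ in $\dd A$, and each integral over $x$
produces a factor $b_k$. Thus
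$\int_t\dd A\,\|(\partial^\xi_A\Theta)(\cdot,0)\|_w\le\|\Theta\|_{w,b_k}$, and 3) follows.

\smallskip\noindent\emph{Statement 2).}
Let $t=k\tau$. In the formula \eqref{eq:F} for $F_{k+n}$, separate the points before time
$t$ from the others. We have $\cD_{(s+t,\sigma)}U_t=U_t\cD_{(s,\sigma)}$, and $c$ is
translation invariant. So the integral over the later points yields
$G:=F_n\circ S^k$, and
\[
F_{k+n}=\int_t\dd B\;\cD_BU_t\,\Pi_BG
=\int_t\dd B\sum_{A\subset B}(\Pi_{B\setminus A}1)\,\cD_BU_t\,\partial_AG
\]
by the Leibniz rule. Integrating over $A$ and $B\setminus A$ separately, we obtain
$\cE_k[G(g+\xi)]$.

To justify these rearrangements, replace $\cD_x$ and $U_t$ by $1$, and replace
$O_\sys,c,g,\e^{\ii g}$ by $\|O_\sys\|,|c|,w,\e^{w}$. All terms become nonnegative, and
their sum is finite by the count that led to \eqref{eq:Qbound}. This also shows that
$\|F_n\|_w<\infty$.

\smallskip\noindent\emph{Statement 4).}
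The first claim is visible in \eqref{eq:E}. For the second, write
$\cE_k1=\int_{k\tau}\dd B\,(\Pi_B1)\,\cD_B1$ and let $y$ be the latest point of a nonempty
$B$. If $\sigma_y=1$, then $\cD_y1=0$. If $\sigma_y=2$, then by \eqref{eq:type2} every
nonzero term of $\Pi_B1$ contains the factor $g(y)$, and $w(y)=0$. So only $B=\emptyset$
contributes. \qed

\subsection{Analysis of one step: Proof of Lemma~\ref{lem:step}}\label{sec:step}

Let $Q_t$ denote $Q_t(\emptyset;0)$ at $\kappa=0$. By Lemma~\ref{lem:rep}~1), with
$\psi_\ltimes=\psi_\rtimes=0$, it is the reduced dynamics of the atom:
\begin{equation}\label{eq:reduced}
\langle\psi,(Q_tJ)\psi'\rangle
=\bigl\langle\e^{-\ii tH}\psi\otimes\Omega,\,(J\otimes1)\,\e^{-\ii tH}\psi'\otimes\Omega\bigr\rangle .
\end{equation}
The condition on the rates in Assumption~\ref{ass:B} enters only through the following
consequence of the weak coupling limit, proved in Appendix~\ref{app}.

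\begin{proposition}\label{prop:davies}
For every $\delta>0$ there is an $\ell\ge1$ such that $\|Q_\tau-R\|\le\delta$ whenever
$\lambda\neq0$ is small enough and $\ell\le\lambda^2\tau\le2\ell$.
\end{proposition}

Take $\ell$ from this proposition with $\delta=\eta/4$, and put
\[
\Gamma=\e^{2C_0\ell},\qquad K=8\Gamma/\eta,\qquad\kappa_0=\eta/(8\Gamma).
\]
Let $\epsilon=\int_{X_\tau}w$. This is the integral of $\rho u$ over the points of types
$1,2$ with time at least $\tau$. For given $r>0$, the set of $s\in[0,\tau)$ with
$s+r\ge\tau$ has length $\min(r,\tau)$. Using \eqref{eq:cbounds}, $\tau\ge1$ and the choice
of $m$, we get
\[
\epsilon\le16K\ell\int_0^\infty\dd r\,(1+r)^\alpha\min(r/\tau,1)\,|h(r)|+8|\lambda| .
\]
The right side does not involve the data in \eqref{eq:states}, and it tends to $0$ as
$\lambda\to0$ by dominated convergence. Choose $\lambda_0\le1$ so small that
Proposition~\ref{prop:davies} applies and $\Gamma(\e^\epsilon-1)\le\eta/4$. Also by
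\eqref{eq:cbounds},
\[
w(0,3)\le2K\sum_{k\ge1}k^\alpha\int_{(k-1)\tau}^{k\tau}\dd s\,|h_\rtimes(s)|
\le2K\int_0^\infty\dd s\,(1+s)^\alpha|h_\rtimes(s)| .
\]
Hence $\|F_0\|_w=\|O_\sys\|\e^{w(0,3)}\le\breve C$. Since $Sw\le w$, these two bounds show
that $w$ is locally integrable. The functions $u,v$ are bounded.

To prove \eqref{eq:step}, write $\Theta=\Theta(\cdot,0)+\Theta'$. Every term of $\Theta'$
contains $\xi$, and $b_1\le u/K$. So Lemma~\ref{lem:rep}~3) gives
\[
\|\cE_1\Theta'\|_w\le\Gamma\e^\epsilon K^{-1}\|\Theta\|_{w,u}\le\tfrac\eta4\|\Theta\|_{w,u}.
\]
On $\Theta(\cdot,0)$ the map $\cE_1$ acts as $Q_\tau(\emptyset;\cdot)$, and
\[
\|Q_\tau(\emptyset;\cdot)-R\|_w\le
\|Q_\tau(\emptyset;\cdot)-Q_\tau(\emptyset;0)\|_w+\|Q_\tau(\emptyset;0)-Q_\tau\|+\|Q_\tau-R\| .
\]
The first term is at most $\Gamma(\e^\epsilon-1)$, the part of \eqref{eq:Qbound} with
$q\ge1$. The second is at most $2\Gamma|\kappa|$ by the Schwarz lemma, because
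$Q_\tau(\emptyset;0)$ is analytic in $\kappa$ and bounded by $\Gamma$ on the unit disc. So
each of the three terms is at most $\eta/4$, and \eqref{eq:step} follows.

Finally, cutting $[0,m\tau)$ into $m$ steps shows that $S^mb_m=\sum_{k=1}^mS^kb_1$. Hence
$S^m(|g_\ltimes|+b_m)\le v$. Lemma~\ref{lem:rep}~3) with the weight $|g_\ltimes|$, together
with \eqref{eq:norms}, gives \eqref{eq:initial} with
$\breve C=\Gamma^m\exp(8\int_0^\infty|h_\ltimes|)$. \qed

\subsection{Consequences of energy conservation}

For a matrix $J$, the matrix $J'=J-RJ$ satisfies $J'=P^\perp J'+P_{e_0}J'P^\perp$.
Therefore, for unit vectors $\Psi,\Psi'$ and a unitary $V$ on $\sH_\res$,
\begin{equation}\label{eq:corner}
|\langle\Psi,((J-RJ)\otimes V)\Psi'\rangle|\le2\|J\|\bigl(\|P^\perp\Psi\|+\|P^\perp\Psi'\|\bigr).
\end{equation}

\begin{lemma}\label{lem:energy}
If $\Psi_0=\Psi^0_\gs$, then $\|P^\perp\Psi_t\|\le C|\lambda|$ for all $t$, and
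$\langle N\rangle_t=o(t)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We have $\langle H\rangle_t=e_0$ and
\[
|\lambda\langle D\otimes\Phi(\phi)\rangle_t|
\le|\lambda|\,\bigl\||q|^{-1/2}\phi\bigr\|\,\langle H_\res\rangle_t^{1/2}
\le\tfrac12\langle H_\res\rangle_t+C\lambda^2 .
\]
Hence $\langle H_\sys-e_0\rangle_t+\frac12\langle H_\res\rangle_t\le C\lambda^2$, which
gives the first claim.

Let $N_\gamma$ count the photons with $|q|<\gamma$, and let
$\phi^\gamma=1_{[|q|<\gamma]}\phi$. Then
\[
\Bigl|\frac{\dd}{\dd t}\langle N_\gamma\rangle_t\Bigr|
=|\lambda\langle D\otimes[\Phi(\phi),N_\gamma]\rangle_t|
\le\|\phi^\gamma\|\,\langle N_\gamma\rangle_t^{1/2},
\]
so $\langle N_\gamma\rangle_t\le t^2\|\phi^\gamma\|^2$. Since
$N\le N_\gamma+H_\res/\gamma$, the choice $\gamma=a/t$ yields
\[
\frac{\langle N\rangle_t}{t}\le a\int_{|q|<a/t}\dd q\,\frac{|\phi(q)|^2}{|q|}+\frac Ca .
\]
Let $t\to\infty$, using \eqref{eq:H}, and then $a\to\infty$.
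\end{proof}

\section{Analysis of the recursion: Proof of main results}\label{sec:main}

We assume \eqref{eq:range} and use the weights \eqref{eq:weights}. No constant depends on
$\tau$. Every time $t\ge m\ell/\lambda^2$ can be written as
\begin{equation}\label{eq:times}
t=(m+n)\tau,\qquad m+n=\lfloor\lambda^2t/\ell\rfloor,
\end{equation}
with $n\in\N$ and $\tau$ in the range \eqref{eq:range}.

\subsection{Proof of Theorem~\ref{thm:steady}: Approach to steady state}

\subsubsection{Discrete times}

We are in Case I. By \eqref{eq:type2}, the weights $w$ and $|g_\ltimes|$ vanish on points
of type $2$, so both parts of Lemma~\ref{lem:rep}~4) apply to them.

\begin{lemma}\label{lem:linear}
The limit $z=\lim_nRF_n(0)$ exists, $|z|\le\breve C$, and
$\|F_{m+n}(g_\ltimes)-z\|\le\breve C(n+1)^{-\alpha}$.
\end{lemma}

\begin{proof}
Put $Y_0=F_0$ and $Y_{n+1}=F_{n+1}-RF_n\circ S$, so that $F_n=\Sigma_nY$. By
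Lemma~\ref{lem:rep}~2) and 4), $Y_{n+1}=\cE_1\Theta_nY$. Since $R_0\Theta_nY=0$, the bound
\eqref{eq:step} gives $\|Y_{n+1}\|_w\le\eta\|\Theta_nY\|_{w,u}$. By \eqref{eq:memory},
\[
|Y|_{n+1}\le\|F_0\|_w+\eta L\,|Y|_n .
\]
As $\eta L\le1/2$, we conclude that $|Y|_\infty\le2\|F_0\|_w\le\breve C$.

In particular $RF_n(0)=\sum_{j\le n}RY_j(0)$ converges to some $z$ with
$|z|\le|Y|_\infty$. By \eqref{eq:split}, \eqref{eq:tel2} and $(k+1)(n-k+1)\ge n+1$,
\[
\|F_n-z\|_v\le\|Y_n\|_w+m\sum_{k=1}^n\frac{\|Y_{n-k}\|_w}{(k+1)^\alpha}
+\sum_{j\ge n}\|Y_j\|_w\le\frac{(m+2)\,|Y|_\infty}{(n+1)^\alpha}.
\]
By Lemma~\ref{lem:rep}~2) and 4),
$F_{m+n}(g_\ltimes)-z=\cE_m[(F_n-z)(S^m(g+\xi))](g_\ltimes)$. It remains to apply
\eqref{eq:initial}.
\end{proof}

\subsubsection{All initial states and all times}

\emph{Statement 1).} Fix $\tau$ and put
$\langle O\rangle_\infty=\e^{-\|\psi_\rtimes\|^2/2}z$. This number does not depend on
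$\Psi_0$, because $F_n$ does not. By the Riemann--Lebesgue lemma, $h_{\bowtie}(t)\to0$.
Lemmas~\ref{lem:rep}~1) and~\ref{lem:linear} therefore give
\begin{equation}\label{eq:conv}
\lim_{n\to\infty}\Tr\bigl[\varrho\,\e^{\ii n\tau H}O\e^{-\ii n\tau H}\bigr]
=\langle O\rangle_\infty\Tr\varrho
\end{equation}
for $\varrho=|\Psi_0\rangle\langle\Psi_0|$, with $\Psi_0$ as in \eqref{eq:states} and
\eqref{eq:C1}.

The vectors $\psi_\ltimes$ that satisfy \eqref{eq:C1} form a subspace of $\mathfrak h$. It
is dense, because it contains all $\phi_s$, $s\in\R$, and everything orthogonal to them. A
bounded operator whose expectation vanishes in all states
$\psi_\sys\otimes W(\psi)\Omega$ is zero, by polarization and the totality of coherent
vectors. By the Hahn--Banach theorem, the above $\varrho$ thus span a dense subspace of the
trace class.

The functionals in \eqref{eq:conv} have norm at most $\|O\|$. So \eqref{eq:conv} holds for
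all trace class $\varrho$, uniformly on compact sets. For an arbitrary unit vector $\Psi_0$,
the set $\{|\Psi_s\rangle\langle\Psi_s|:0\le s\le\tau\}$ is compact, and we obtain
$\langle O\rangle_t\to\langle O\rangle_\infty$ along all real times. In particular
$\langle O\rangle_\infty$ does not depend on $\tau$. The convergence extends to
$O\in\mathfrak W_\alpha$ by linearity and norm approximation, and a pointwise limit of
states is a state.

\smallskip\noindent\emph{Statement 2).} By 1), we may take $\Psi_0=\Psi^0_\gs$.
Lemma~\ref{lem:energy} and \eqref{eq:corner} give
\[
|\langle O\rangle_t-(RO_\sys)\langle W(\psi_\rtimes)\rangle_t|\le\breve C|\lambda| .
\]
For $0\le s\le t$, let $f(s)=\langle W(\e^{\ii(t-s)|q|}\psi_\rtimes)\rangle_s$.
Differentiating in the interaction picture and using \eqref{eq:ccr}, we find
\[
|f'(s)|=\bigl|\lambda\bigl\langle D\otimes[\Phi(\phi),W(\e^{\ii(t-s)|q|}\psi_\rtimes)]\bigr\rangle_s\bigr|
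\le|\lambda h_\rtimes(t-s)| .
\]
So $f(t)=\langle W(\psi_\rtimes)\rangle_t$ differs from
$f(0)=\langle\Omega,W(\psi_\rtimes)\Omega\rangle$ by at most $\breve C|\lambda|$. Now let
$t\to\infty$.

\smallskip\noindent\emph{Statement 3).} For $t<m\ell/\lambda^2$ the trivial bound $2\|O\|$
suffices. For larger $t$, use \eqref{eq:times}, Lemma~\ref{lem:rep}~1) and
Lemma~\ref{lem:linear}, and note that
$|\zeta(t)-\e^{-\|\psi_\rtimes\|^2/2}|\le2|h_{\bowtie}(t)|\le\breve C(1+t)^{-\alpha}$ by
\eqref{eq:C3}. \qed

\subsection{Photon number bound}\label{sec:photon}

We are now in Case II. The weight $w$ vanishes on points of type $3$, so $F_0=1$ in
$\sA_w$.

\subsubsection{The logarithm of $F_n$}

\begin{lemma}\label{lem:log}
There is a sequence $Y$ in $\sA_w$ with $Y_0=0$, $F_n=\exp(\Sigma_nY)$ for all $n$, and
$|\dot Y|_\infty\le4\eta$.
\end{lemma}

\begin{proof}
Let $\delta=4L\eta$ and
$\mathcal K=\{\Theta\in\sA_{w,u}:\|\Theta\|_{w,u}\le\delta,\ R_0\Theta=0\}$. For
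$\Theta\in\mathcal K$,
\[
\cE_1\e^\Theta-1=(\cE_1-R_0)\e^\Theta+R_0(\e^\Theta-1-\Theta).
\]
By \eqref{eq:step}, the right side has norm at most $\eta$ at $\Theta=0$, and its Lipschitz
constant on $\mathcal K$ is at most $\eta\e^\delta+\e^\delta-1\le2(\eta+\delta)$. In
particular its norm stays below $1/2$. The power series of $\log(1+G)$ is $2$-Lipschitz on
the ball $\|G\|_w\le1/2$. So $\Lambda(\Theta):=\log\cE_1\e^\Theta$ is defined on
$\mathcal K$, and since $4(\eta+\delta)\le20L\eta=1/(2L)$,
\begin{equation}\label{eq:Lambda}
\|\Lambda(0)\|_w\le2\eta,\qquad
\|\Lambda(\Theta)-\Lambda(\Theta')\|_w\le\frac1{2L}\|\Theta-\Theta'\|_{w,u}.
\end{equation}

We put $Y_0=0$ and $Y_{n+1}=\Lambda(\Theta_nY)$, and check by induction that this makes
sense. First, $Y_1=\Lambda(0)$, so $|\dot Y|_0\le2\eta$. Suppose that $Y_0,\dots,Y_{n+1}$
are defined and $|\dot Y|_n\le4\eta$. For $j\le n+1$, Lemma~\ref{lem:memory} shows that
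$\Theta_jY=\sum_{k<j}\Theta_k\dot Y$ has norm at most $L|\dot Y|_n\le\delta$. Hence
$\Theta_jY\in\mathcal K$, and $Y_{n+2}$ is defined. For $j\le n$, \eqref{eq:Lambda} gives
$\|\dot Y_{j+1}\|_w\le\|\Theta_j\dot Y\|_{w,u}/(2L)$. By \eqref{eq:memory},
\[
|\dot Y|_{n+1}\le2\eta+\tfrac12|\dot Y|_n\le4\eta ,
\]
which closes the induction.

Finally, suppose that $F_n=\exp(\Sigma_nY)$, as is the case for $n=0$. The series
$\varphi=(R\Sigma_nY)\circ S$ is scalar, so \eqref{eq:Theta} gives
$F_n(S(g+\xi))=\e^\varphi\e^{\Theta_nY}$. By Lemma~\ref{lem:rep}~2) and 4),
\[
F_{n+1}=\e^\varphi\,\cE_1\e^{\Theta_nY}=\e^{\varphi+Y_{n+1}}=\exp(\Sigma_{n+1}Y).\qedhere
\]
\end{proof}

\subsubsection{The pressure vanishes}

By Lemma~\ref{lem:log}, the sequence $Y_n$ converges and $\|Y_n\|_w\le4\eta$. Following
\cite{DK}, we call $p(\kappa)=\lim_nRY_n(0)$ the pressure.

\begin{lemma}\label{lem:pressure}
$p(\kappa)=0$ for $|\kappa|<\kappa_0$.
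\end{lemma}

\begin{proof}
Let $Z_n(\kappa)$ be $\langle\e^{\kappa N}\rangle_{n\tau}$ for the initial state
$\Psi^0_\gs$. It is an entire function of $\kappa$. By Lemmas~\ref{lem:rep}~1)
and~\ref{lem:log},
\[
Z_n(\kappa)=RF_n(0)=R\bigl(\e^{Y_n(0)}\bigr)\exp\sum_{j<n}RY_j(0),\qquad
|R(\e^{Y_n(0)})-1|\le\tfrac12 .
\]
So the ratios $Z_{n+1}/Z_n$ are analytic and uniformly bounded for $|\kappa|<\kappa_0$, and
they converge to $\e^{p(\kappa)}$. By Vitali's theorem, $\e^p$ is analytic.

For real $\kappa<0$, Jensen's inequality and Lemma~\ref{lem:energy} give
$1\ge Z_n(\kappa)\ge\e^{\kappa\langle N\rangle_{n\tau}}=\e^{-o(n)}$. Hence
$\e^{p(\kappa)}=\lim_nZ_n(\kappa)^{1/n}=1$ for $-\kappa_0<\kappa<0$. By analyticity
$\e^p=1$ on the whole disc, and $|p|\le4\eta$ forces $p=0$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:photon}}

Take $\kappa_0'=\kappa_0/2$ and put $\beta=\min(\alpha,1)$. We bound the three terms of
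\eqref{eq:split} in the norm $\|\cdot\|_v$. The first is at most $4\eta$. In the second we
insert $Y_{n-k}=\sum_{j<n-k}\dot Y_j$. By \eqref{eq:tel2}, this term is at most
\[
\sum_{j\ge0}\sum_{k\ge1}\|\dot Y_j\circ S^k-\dot Y_j(0)\|_v\le4\eta m .
\]
For the third, Lemma~\ref{lem:pressure} gives $RY_j(0)=-\sum_{k\ge j}R\dot Y_k(0)$, so
\[
\sum_{j<n}|RY_j(0)|\le\sum_{k\ge0}\min(k+1,n)\,\|\dot Y_k\|_w\le4\eta\,n^{1-\beta}.
\]
Therefore $\|F_n\|_v\le\exp\|\Sigma_nY\|_v\le\exp(1+m+n^{1-\beta})$. For $t$ as in
\eqref{eq:times} we have $n\le\lambda^2t$, and Lemma~\ref{lem:rep}~1), 2) and
\eqref{eq:initial} yield
\[
|\langle\e^{\kappa N}\rangle_t|\le\breve C\,\|F_n\|_v
\le\breve C\exp\bigl((\lambda^2t)^{1-\beta}\bigr).
\]
For $0<t<m\ell/\lambda^2$, apply Lemma~\ref{lem:rep}~1)--3) with a single step of length
$\tau=t$ and the weight $|g_\ltimes|$. This gives
$|\langle\e^{\kappa N}\rangle_t|\le|\zeta(t)|\exp(C_0m\ell+8\int_0^\infty|h_\ltimes|)\le\breve C$.
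At $t=0$ the expectation is $\zeta(0)$. \qed

\appendix
\section{Van Hove limit}\label{app}

We prove Proposition~\ref{prop:davies}. The limit \eqref{eq:vanhove} below goes back to
Davies \cite{Davies}; since no rate is required, a short argument is enough. Here
$\kappa=0$, and $Q_t$ is an integral over pairings without singletons.

\subsection{The generator}

Define linear maps on matrices by
\[
f(r)J=h(r)\,[D(r),J]\,D-\overline{h(r)}\,D\,[D(r),J],\qquad
M=\lim_{\theta\to\infty}\frac1\theta\int_0^\theta\dd s\int_0^\infty\dd r\;U_sf(r)U_{-s}.
\]
The limit exists because $\dim\sH_\sys<\infty$, and $M$ commutes with $U_s$. Let
$J=\sum_ea(e)P_e$. Then $U_{-s}J=J$, and averaging $U_s$ extracts the diagonal part of a
matrix. The diagonal entries of $f(r)J$ are
$\sum_{e'}2\,\mathrm{Re}\bigl(h(r)\e^{\ii r(e-e')}\bigr)|D_{ee'}|^2(a(e')-a(e))$. Hence
\[
MJ=\sum_eP_e\sum_{e'}j(e,e')\bigl(a(e')-a(e)\bigr).
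\]
On diagonal matrices, $M$ thus generates the Markov chain with rates $j(e,e')$. The state
$e_0$ is absorbing, and by Assumption~\ref{ass:B} it is accessible from every state.
Therefore
\begin{equation}\label{eq:absorb}
\lim_{s\to\infty}\|\e^{sM}P^\perp\|=0 .
\end{equation}

\subsection{Convergence}

Fix $\ell\ge1$. We claim that, uniformly for $\ell\le\lambda^2\tau\le2\ell$,
\begin{equation}\label{eq:vanhove}
\|Q_\tau-U_\tau\e^{\lambda^2\tau M}\|\to0\qquad\text{as }\lambda\to0 .
\end{equation}
Cut $[0,\tau)$ into $\nu=\lceil1/|\lambda|\rceil$ intervals of length $\theta=\tau/\nu$. Then
$\theta\to\infty$ and $\lambda^2\theta\le2\ell/\nu\to0$. The pairings in which no pair joins
two different intervals contribute exactly $Q_\theta^\nu$ to $Q_\tau$. In any other pairing,
single out one such pair and bound the remaining pairs as in \eqref{eq:Qbound}. This gives
\begin{align*}
\|Q_\tau-Q_\theta^\nu\|&\le\e^{2C_0\ell}\,8\lambda^2\nu\int_0^\infty\dd r\,\min(r,\theta)\,|h(r)|\\
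&\le16\ell\,\e^{2C_0\ell}\int_0^\infty\dd r\,\min(r/\theta,1)\,|h(r)|\;\longrightarrow\;0 .
\end{align*}
Next we write out the terms of $Q_\theta$ with no pair and with one pair, and bound the rest
by \eqref{eq:Qbound}:
\[
Q_\theta=\Bigl(1+\lambda^2\int_0^\theta\dd s\int_0^{\theta-s}\dd r\;U_sf(r)U_{-s}
+\mathcal O(\nu^{-2})\Bigr)U_\theta
=U_\theta\e^{\lambda^2\theta M}+o(\nu^{-1}).
\]
Both $Q_\theta$ and $U_\theta\e^{\lambda^2\theta M}$ have norm at most $\e^{C\ell/\nu}$. So
their $\nu$-th powers differ by $o(1)$, which proves \eqref{eq:vanhove}.

By \eqref{eq:reduced}, $\|P^\perp\e^{-\ii\tau H}\psi\otimes\Omega\|^2\le\|Q_\tau P^\perp\|$ for
every unit vector $\psi$. Together with \eqref{eq:corner} and $Q_\tau1=1$, this gives
\[
\|Q_\tau-R\|\le4\,\|Q_\tau P^\perp\|^{1/2}.
\]
By \eqref{eq:absorb}, we can choose $\ell$ such that $\|\e^{sM}P^\perp\|\le\delta^2/32$ for all
$s\ge\ell$. By \eqref{eq:vanhove}, $\|Q_\tau P^\perp\|\le\delta^2/16$ for small $\lambda$, and
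Proposition~\ref{prop:davies} follows. \qed

\begin{thebibliography}{99}

\bibitem{BK} D.~C. Brydges and T.~Kennedy.
Mayer expansions and the Hamilton--Jacobi equation.
\emph{J. Stat. Phys.} 48:19--49, 1987.

\bibitem{DattaKennedy} N.~Datta and T.~Kennedy.
Expansions for one quasiparticle states in spin 1/2 systems.
\emph{J. Stat. Phys.} 108:373--399, 2002. arXiv:cond-mat/0104199.

\bibitem{Davies} E.~B. Davies.
Markovian master equations.
\emph{Commun. Math. Phys.} 39:91--110, 1974.

\bibitem{DGK} W.~De~Roeck, M.~Griesemer and A.~Kupiainen.
Asymptotic completeness for the massless spin-boson model.
\emph{Adv. Math.} 268:62--84, 2015. arXiv:1301.2357.

\bibitem{DK0} W.~De~Roeck and A.~Kupiainen.
`Return to equilibrium' for weakly coupled quantum systems: a simple polymer expansion.
\emph{Commun. Math. Phys.} 305:797--826, 2011. arXiv:1005.1080.

\bibitem{DK} W.~De~Roeck and A.~Kupiainen.
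Approach to ground state and time-independent photon bound for massless spin-boson models.
\emph{Ann. Henri Poincar\'e} 14:253--311, 2013. arXiv:1109.5582.

\bibitem{DK2} W.~De~Roeck and A.~Kupiainen.
Minimal velocity estimates and soft mode bounds for the massless spin-boson model.
arXiv:1301.2358.

\bibitem{DS} L.~Di\'osi and W.~T. Strunz.
The non-Markovian stochastic Schr\"odinger equation for open systems.
\emph{Phys. Lett. A} 235:569--573, 1997.

\bibitem{FS} J.~Faupin and I.~M. Sigal.
Comment on the photon number bound and Rayleigh scattering.
arXiv:1207.4735.

\bibitem{Gerard} C.~G\'erard.
On the scattering theory of massless Nelson models.
\emph{Rev. Math. Phys.} 14:1165--1280, 2002.

\bibitem{KT} J.~R. Kirkwood and L.~E. Thomas.
Expansions and phase transitions for the ground state of quantum Ising lattice systems.
\emph{Commun. Math. Phys.} 88:569--580, 1983.

\bibitem{TK} Y.~Tanimura and R.~Kubo.
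Time evolution of a quantum system in contact with a nearly Gaussian-Markoffian noise bath.
\emph{J. Phys. Soc. Jpn.} 58:101--114, 1989.

\end{thebibliography}

\end{document}
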